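# Draws in games on percolated lattices begin in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the game Trap, two players alternately move a token to an unvisited open neighbour, and a player who cannot move loses. Basu, Holroyd, Martin and Wästlund asked whether Trap on site percolation in $\mathbb Z^d$ can be a draw when closed sites have positive density. We answer this in every dimension. For $d=2$ there are almost surely no draws. For $d\ge3$ and small density $p$, the draw probability is $1-\Theta(p^{2d-1})$, and any imbalance between the densities on the two sublattices destroys all draws. We also prove the conjecture of Holroyd, Marcovici and Martin that the directed game on $\mathbb Z^d$ has draws for every $d\ge3$.

## 1. Introduction

Call a vertex of $\mathbb Z^d$ even or odd according to its coordinate sum. Under $\mathbb P_{p,q}$, odd vertices are closed with probability $p$ and even vertices with probability $q$, independently. Write $\omega(x)=1$ if $x$ is open and $\omega(x)=0$ otherwise.

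In **Trap**, a token starts at a vertex $v$. Two players, who both see $\omega$, alternately move it to an open neighbour that has not been visited. A player who cannot move loses. *Eve* is the player who moves to even vertices, and *Odin* is the player who moves to odd vertices. A player *wins from $v$* if that player has a winning strategy. If neither does, $v$ is a *draw*.

We ignore the state of the starting vertex. Let $\theta_e(p,q)$ and $\theta_o(p,q)$ be the probabilities that a given even or odd vertex is a draw, and let $\theta(p)$ be their common value when $p=q$. (In [4] a closed starting vertex is a first-player win, which multiplies $\theta(p)$ by $1-p$.)

### Previous results

Basu, Holroyd, Martin and Wästlund [4] posed as their main open question whether $\theta(p)>0$ for some $p>0$. They tentatively suggested a negative answer for $d=2$ and a positive one for $d\ge3$.

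On $\mathbb Z^2$, and on body-centred lattices in higher dimensions, they proved that there are no draws when $p>0$ and $q$ is sufficiently small in terms of $p$. For $\mathbb Z^2$ and small $p$, their range is $q<cp^2/\log^2(1/p)$. For $p=q$, draws were excluded only when the open sites are subcritical or slightly supercritical. I know of no later progress on the question.

In the **directed game** of Holroyd, Marcovici and Martin [12], the moves are $x\mapsto x+e_i$ for $1\le i\le d$. Each site is independently a trap, a target or open. Moving to a trap loses and moving to a target wins. They proved that there are no draws for $d=2$ unless all sites are open. They also proved that draws occur, in the absence of targets, on certain other directed lattices. They conjectured that draws occur on the standard directed $\mathbb Z^d$ for $d\ge3$ and small trap density, where their method does not apply.

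### New results

**Theorem 1.** *Let $d=2$ and $(p,q)\ne(0,0)$. Almost surely, no vertex is a draw in Trap.*

**Theorem 2.** *For each $d\ge3$ there are $p_0>0$ and $C<\infty$ such that the following hold for Trap on $\mathbb Z^d$.*

*(a) If $0<p<p_0$, then*
$$(1-p)p^{2d-1}\le 1-\theta(p)\le Cp^{2d-1}<1.$$

*(b) If $p\ne q$ and $\min(p,q)<p_0$, then almost surely no vertex is a draw.*

*(c) For every $p\in[0,1]$, draws have positive probability for at most countably many $q$.*

Thus, when $\min(p,q)<p_0$, draws occur if and only if $p=q$.

**Theorem 3.** *Let $d\ge3$, and let $\rho$ be the total density of traps and targets in the directed game on $\mathbb Z^d$. The probability that the origin is a draw tends to $1$ as $\rho\to0$.*

### Method and credit

Our arguments resemble in part the scheme that Dvořák, Mond and Souza [10] used for the Maker–Breaker percolation game. They turn the defects of a random board, by bootstrap percolation, into a pairing strategy that confines the opponent to a finite box. In the other direction, they use a sum over contours to show that sparse defects cannot produce confinement.

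For the directed game we use the bootstrap closure of the defects directly, and control it by Toom's theorem [15]. Toom's method was applied to a different game in [5]. For Trap, where pairings and bootstrap percolation already appear in [4], we use the optimal pairing in a box, namely a maximum matching, and study how its size responds to changes in the board.

The proof of Theorem 1 is in the spirit of Aizenman and Wehr [1]. Ayuso Ventura, Chiarini, Helmuth and Powell [3] recently adapted that argument to prove Gibbs uniqueness for the hard-core model on diluted $\mathbb Z^2$ at each finite activity. Trap depends on maximum independent sets, that is, on infinite activity, so their theorem does not decide it.

The proof of Theorem 2 combines Dobrushin's shift [8], the transformation of the disorder due to Ding and Zhuang [7], and the coarse-graining of Fisher, Fröhlich and Spencer [11]. An abstract extension of [7] to spatial symmetries is given in [6]. We prove the estimates we need directly.

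Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

## 2. Pairing strategies

By König's infinity lemma, a winning strategy wins within a bounded number of moves. In particular, all the events we consider are measurable. For the same reason, a finitely branching game with no infinite play is won by one of the players.

We also use *monotonicity*. Opening odd vertices and closing even vertices preserves every winning strategy of Odin, and the reverse changes preserve every winning strategy of Eve.

Let $\alpha(H)$ be the independence number of a graph $H$. The next lemma is known [2, 4]. We include the proof because we need the strategy.

**Lemma 4.** *For Trap on a finite bipartite graph $H$, started at $v$, the following are equivalent:*

1. *the second player wins;*
2. *some maximum matching misses $v$;*
3. *$\alpha(H)-\alpha(H-v)=1$, that is, every maximum independent set contains $v$.*

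*Proof.* Suppose that a maximum matching $M$ misses $v$. The second player always moves to the $M$-partner of the current vertex. This partner exists, since otherwise the play so far would be an augmenting path. It is unvisited, since the earlier vertices other than $v$ form $M$-pairs. So the second player wins.

Suppose instead that every maximum matching covers $v$. The first player fixes one and always moves along it. If the second player reached an unmatched vertex, switching the matching along the play would give a maximum matching missing $v$. So the first player wins.

Finally, (2) and (3) are equivalent by König's theorem, which says that the matching number of $H$ is $|V(H)|-\alpha(H)$. ∎

For a finite set $W\subset\mathbb Z^d$, the game *in $W$* is Trap with moves out of $W$ forbidden. Let $\alpha_W(\omega)$ be the largest size of an independent set of open vertices in $W$.

For a box $\Lambda$, let $\Lambda^e$ be $\Lambda$ together with its even outside neighbours. Define $\Lambda^o$ likewise with the odd outside neighbours. Every even vertex of $\Lambda^o$ has all its neighbours in $\Lambda^o$, so restricting play to $\Lambda^o$ takes no options from Odin. With $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$, this gives the following.

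> **(L)** If Eve wins from $v\in\Lambda$ in $\Lambda^o$, then she wins from $v$ in $\mathbb Z^d$. Conversely, if she wins from $v$ in $\mathbb Z^d$, then she wins in $\Lambda_n^o$ for all large $n$. The same holds for Odin with $\Lambda^e$.

Let $R$ be the set of open odd vertices from which Odin wins. Call an even vertex *threatened* if it has a neighbour in $R$.

**Lemma 5.** *If some vertex is a draw, then there is an infinite self-avoiding path of open vertices that contains no threatened vertex.*

*Proof.* We first show that from any $u\in R$, Odin can win while moving only to vertices of $R$. By (L) and Lemma 4, for some box $\Lambda\ni u$ the open subgraph of $\Lambda^e$ has a maximum matching $M$ missing $u$. Odin wins by moving along $M$. Whenever he moves to a vertex $u'$, switching $M$ along the play gives a maximum matching missing $u'$. Hence $u'\in R$, again by Lemma 4 and (L).

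Now let $v$ be a draw, so that $v\notin R$. Consider the modified game from $v$ in which Odin is declared the winner as soon as the token is on a threatened vertex.

A winning strategy for Eve in the modified game also wins Trap. A winning strategy for Odin does too. Indeed, when the token is first on a threatened vertex, no vertex of $R$ has been visited. He can therefore move into $R$ and use the strategy above, and the previously visited vertices restrict only Eve.

So neither player wins the modified game, and it has an infinite play. Deleting $v$ from this play gives the required path. ∎

## 3. No draws in the plane

For a function $f$ of the configuration, let $\nabla_vf$ be its value with $v$ open minus its value with $v$ closed. Let $\Lambda=\{1,\dots,n\}^d$ with $n$ even, and put
$$F=\alpha_{\Lambda^e}-\alpha_{\Lambda^o}.$$
We have $0\le\alpha_{\Lambda^e}-\alpha_\Lambda\le|\Lambda^e\setminus\Lambda|$, and likewise for $\Lambda^o$. Therefore
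$$\max F-\min F\le 2dn^{d-1}.\tag{1}$$

From an even vertex $v\in\Lambda$, Eve is the second player. So Lemma 4 gives
$$\nabla_vF=\mathbf 1\{\text{Eve wins from $v$ in }\Lambda^e\}-\mathbf 1\{\text{Eve wins from $v$ in }\Lambda^o\}.$$
By (L), this cannot be $-1$, since then both players would win in $\mathbb Z^d$. Also by (L), it equals $1$ if $v$ is a draw. Hence
$$\nabla_vF\ge\mathbf 1\{v\text{ is a draw}\}\qquad\text{for even }v\in\Lambda.\tag{2}$$
For even $v\notin\Lambda$ we have $\nabla_vF\ge0$, because $v\notin\Lambda^o$.

**Proposition 6.** *Let $d\ge2$ and $p>0$. Then $\theta_e(p,q)=\theta_o(p,q)=0$ for all but countably many $q$.*

*Proof.* By Russo's formula and (2),
$$-\frac{\partial}{\partial q}\mathbb E_{p,q}F=\sum_{v\text{ even}}\mathbb E_{p,q}\nabla_vF\ge\frac{n^d}{2}\,\theta_e(p,q).$$
Integrating and using (1) gives $\int_0^1\theta_e(p,q)\,dq\le4d/n$. As $n$ is arbitrary, the integral is zero.

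Each player's winning probability is monotone in $q$. So $\theta_e(p,\cdot)$ is continuous outside a countable set, and it vanishes at every point of continuity.

If an odd vertex $v$ is closed, then after a first move from $v$ to $w$ the remaining game is exactly the game started at $w$. So if $v$ is closed and is a draw, one of its neighbours is a draw. Being a draw is independent of the vertex's own state, and hence $p\,\theta_o\le2d\,\theta_e$. ∎

In the plane we can exclude the exceptional values. The reason is that changing $q$ by $O(1/n)$ inside $\Lambda$ cannot make an unlikely event likely.

**Proof of Theorem 1.** If $\max(p,q)=1$, one player can never move. If exactly one of $p,q$ is zero, the absence of draws on $\mathbb Z^2$ is [4, Theorem 1(i)]. So assume $0<p,q<1$. Translation by $e_1$ exchanges the parities, so it suffices to show that $\theta_e=\theta_e(p,q)$ is zero.

Suppose that $\theta_e>0$. The box $\Lambda$ has $N=n^2/2$ even vertices. Let $Y$ be the number of them that are draws. By the ergodic theorem for parity-preserving translations,
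$$\delta_n:=\mathbb P_{p,q}(Y<\theta_eN/2)\longrightarrow0.$$

Fix $a>0$, and take $n$ large enough that $q+a/n<1$. For $0\le s\le a/n$, let $\mathbb Q_s$ be obtained from $\mathbb P_{p,q}$ by raising the closing probability of the even vertices of $\Lambda$ to $q+s$. Then
$$\mathbb E_{p,q}\left[\Big(\frac{d\mathbb Q_s}{d\mathbb P_{p,q}}\Big)^2\right]=\Big(1+\frac{s^2}{q(1-q)}\Big)^N\le\exp\Big(\frac{a^2}{2q(1-q)}\Big)=:B.$$
By Cauchy–Schwarz, $\mathbb Q_s(Y<\theta_eN/2)\le\sqrt{B\delta_n}$. For large $n$ this is at most $1/2$, uniformly in $s$. Russo's formula and (2) then give
$$-\frac d{ds}\mathbb E_{\mathbb Q_s}F\ge\mathbb E_{\mathbb Q_s}Y\ge\frac{\theta_en^2}{8}.$$
Integrating over $[0,a/n]$ and using (1), we obtain $a\theta_en/8\le4n$. Thus $\theta_e\le32/a$ for every $a>0$, a contradiction. ∎

## 4. A contour estimate for $d\ge3$

In this section $d\ge3$, and $\omega$ has law $\mathbb P_{p,p}$ with $0<p\le1/2$.

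### 4.1 Shifting the board inside a set

For a finite set $U\subset\mathbb Z^d$, let $\partial U$ be its edge boundary, and put
$$\Gamma(U)=\{y\in U:y-e_1\notin U\}.$$
Let $\omega'$ be an independent copy of $\omega$, and define
$$\omega^U(y)=\begin{cases}\omega(y)&y\notin U,\\ \omega(y-e_1)&y\in U\setminus\Gamma(U),\\ \omega'(y)&y\in\Gamma(U).\end{cases}$$
Distinct sites read distinct variables. So, for each fixed $U$, the configuration $\omega^U$ has the same law as $\omega$.

Let $\mathcal U_n(x)$ be the family of finite sets $U\ni x$ such that $U$ and its complement are connected and $|\partial U|=n$. Each coordinate projection of such a set is an interval, and each hyperplane $\{y_i=j\}$ meeting $U$ contains an edge of $\partial U$. Hence
$$U\subset x+(-n,n)^d\qquad\text{for }U\in\mathcal U_n(x).\tag{3}$$

**Lemma 7.** *There are $p_1,c>0$, depending only on $d$, with the following property. Let $f$ depend on finitely many sites and satisfy $|\nabla_vf|\le1$ for all $v$. Put $X_U=f(\omega^U)-f(\omega)$. Then for $p\le p_1$ and all $x,n$,*
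$$\mathbb P\Big(X_U\ge\frac n{4d}\text{ for some }U\in\mathcal U_n(x)\Big)\le p^{cn^{1/4}}.$$

*Proof.* By translation we may take $x=0$. Put $L=\log(1/p)$.

**Step 1: increments.** We show that for distinct finite sets $U,V$ and $t>0$,
$$\mathbb P(X_U-X_V\ge t)\le2\exp\Big(-\frac{Lt^2}{64|U\triangle V|}\Big).\tag{4}$$

The centred variable $\xi=\omega(0)-(1-p)$ satisfies $|\xi|\le1$ and $\mathbb E\xi^2\le p$. So for every real $\lambda$,
$$\log\mathbb Ee^{\lambda\xi}\le\min\big(|\lambda|,\tfrac12p\lambda^2e^{|\lambda|}\big)\le2\lambda^2/L.$$
For the last inequality, use the first term when $|\lambda|\ge L/2$. Otherwise use the second term and $L\sqrt p\le4$.

The configurations $\omega^U$ and $\omega^V$ agree outside
$$T=(U\triangle V)\cup\big((U\triangle V)+e_1\big).$$
Let $g$ be $f$ averaged over the coordinates in $T$. Then $g(\omega^U)=g(\omega^V)$.

Reveal the coordinates in $T$ one at a time. This writes $f-g$ as a sum of $|T|$ martingale differences, each a fresh copy of $\xi$ times a predictable factor in $[-1,1]$. Hence $\mathbb Ee^{\lambda(f-g)}\le e^{2\lambda^2|T|/L}$. It follows that each of the events $f-g\ge t/2$ and $f-g\le-t/2$ has probability at most $\exp(-Lt^2/(32|T|))$. Applying this to $\omega^U$ and $\omega^V$, with $|T|\le2|U\triangle V|$, proves (4).

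**Step 2: coarse-graining.** If $Q$ is a box with at most $2\ell$ vertices on each side, then
$$\min(|Q\cap U|,|Q\setminus U|)\le4\ell\,|\partial_QU|,\tag{5}$$
where $\partial_QU$ is the set of edges of $\partial U$ with both ends in $Q$. To see this, join each ordered pair of points of $Q$ by the path that corrects the coordinates in order. Each edge is used by at most $2\ell|Q|$ pairs. So $|Q\cap U|\,|Q\setminus U|\le2\ell|Q|\,|\partial_QU|$, which implies (5).

For $k\ge0$, put $\ell=2^k$ and tile $\mathbb Z^d$ by the cubes $\ell z+\{0,\dots,\ell-1\}^d$. For $U\in\mathcal U_n(0)$, let $U_k$ be the union of the cubes that have at least half their vertices in $U$. Thus $U_0=U$. Summing (5) over the cubes gives $|U\triangle U_k|\le4\ell n$, and so
$$|U_k\triangle U_{k+1}|\le12\cdot2^kn.\tag{6}$$

An *interface* is an ordered pair $(Q,Q')$ of face-adjacent cubes with $Q\subset U_k$ and $Q'\not\subset U_k$. By (5), the box $Q\cup Q'$ then contains at least $\ell^{d-1}/8$ edges of $\partial U$. Each edge lies in at most $2d$ such boxes. So the number of interfaces is at most
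$$m=16dn/\ell^{d-1}.$$
The interfaces determine the finite set $U_k$. In particular, $U_k=\varnothing$ for $k>k_*$, where $k_*$ is the largest integer with $2^{k_*(d-1)}\le16dn$.

**Step 3: counting.** We show that
$$\#\{U_k:U\in\mathcal U_n(0)\}\le\exp\big(C(k+1)2^{-k(d-1)}n\big).\tag{7}$$

We use the following standard fact [9, 14]. If a finite subset of $\mathbb Z^d$ and its complement are both connected, then its outer vertex boundary is connected under $\ell^\infty$-adjacency.

The outer vertex boundary $D$ of $U$ has at most $n$ vertices. By (3), it contains $je_1$ for some $1\le j\le n$. By traversing a spanning tree of $D$, we obtain a walk from $0$ that visits all of $D$ in at most $3n$ steps, each of $\ell^\infty$-length one.

For each interface $(Q,Q')$, choose a vertex of $D$ in $Q\cup Q'$. List the chosen vertices, with multiplicity, as $z_1,\dots,z_r$ in order of first visit by the walk. Put $z_0=0$. Then
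$$r\le m,\qquad\sum_{i=1}^r\|z_i-z_{i-1}\|_1\le3dn.$$
For any $s\in(0,1]$, the number of such sequences of length $r$ is at most
$$e^{3dns}\Big(\sum_{z\in\mathbb Z^d}e^{-s\|z\|_1}\Big)^r\le e^{3dns}(3/s)^{dr}.$$
Each $z_i$ determines its interface up to $4d$ choices. So there are at most $e^{3dns}\big(1+4d(3/s)^d\big)^m$ possibilities for $U_k$. Taking $s=\ell^{-(d-1)}$ proves (7).

**Step 4: summing over scales.** We have
$$X_U=\sum_{k=0}^{k_*}(X_{U_k}-X_{U_{k+1}}).$$
Since $\sum_{k\ge0}2^{-k/4}<7$, the inequality $X_U\ge n/(4d)$ forces
$$X_{U_k}-X_{U_{k+1}}\ge\frac{2^{-k/4}n}{28d}$$
for some $k\le k_*$. Take a union bound over $k$ and over the possible pairs $(U_k,U_{k+1})$. By (4), (6), (7) and $d\ge3$, the probability in the lemma is at most
$$\sum_{k=0}^{k_*}2\exp\Big(C(k+1)2^{-2k}n-cL\,2^{-3k/2}n\Big).$$
When $L$ is large, the first term in the exponent is at most half the second in absolute value, for every $k$. Also $2^{k_*}\le(16dn)^{1/2}$, so $2^{-3k/2}n\ge cn^{1/4}$ for $k\le k_*$. The sum is therefore at most $C\log(n+1)\,e^{-cLn^{1/4}}$. Decreasing $c$ and $p_1$ absorbs the prefactor. ∎

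### 4.2 Eve's territory has small components

Fix a box $\Lambda$. Let $I$ and $J$ be maximum independent sets of open vertices in $\Lambda^o$. The union of their even parts, together with the intersection of their odd parts, is independent. So is the set formed with the parities exchanged. These two sets have total size $|I|+|J|$, so both are maximum.

Iterating, we obtain a maximum independent set $I_\Lambda$ whose even part contains, and whose odd part is contained in, the corresponding part of every other one. Let $A_\Lambda\subset\Lambda$ be its even part, and put
$$S_\Lambda=A_\Lambda\cup N(A_\Lambda)\subset\Lambda^o.$$
Here $N(\cdot)$ denotes the set of all lattice neighbours, open or closed. Lemma 4 and (L) imply the following.

> **(E)** Suppose that $x$ is open and Eve wins from $x$. Then for all large $n$, we have $x\in I_{\Lambda_n}$ if $x$ is even, and $x\notin I_{\Lambda_n}$ if $x$ is odd. In both cases $x\in S_{\Lambda_n}$.

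For odd $x$, the last assertion holds because $I_{\Lambda_n}$ is maximal and so contains a neighbour of $x$.

Let $K_\Lambda(x)$ be the connected component of $x$ in $S_\Lambda$. It is empty if $x\notin S_\Lambda$.

**Proposition 8.** *There are $p_2,c,C>0$, depending only on $d$, such that for $0<p\le p_2$, every box $\Lambda$, every $x$ and every integer $r\ge1$,*
$$\mathbb P_{p,p}\big(K_\Lambda(x)\not\subset x+[-r,r]^d\big)\le p^{cr^{1/4}},\tag{8}$$
$$\mathbb P_{p,p}(x\in S_\Lambda)\le Cp^{2d-1}.\tag{9}$$

*Proof.* We begin with a counting identity. Let $V$ be a finite set, with even part $V_e$ and odd part $V_o$, such that the endpoint in $V$ of every edge of $\partial V$ is odd. Every maximal axis-parallel segment in $V$ then has odd ends, so it has one more odd vertex than even vertices. Counting these segments in each direction gives
$$|\Gamma(V)|=|V_o|-|V_e|=\frac{|\partial V|}{2d}.\tag{10}$$

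Write $I,A,S,K$ for $I_\Lambda,A_\Lambda,S_\Lambda,K_\Lambda(x)$, and suppose that $K\ne\varnothing$. Let $U$ be the complement of the infinite component of $\mathbb Z^d\setminus K$. Then $U\in\mathcal U_n(x)$, where $n=|\partial U|$. Every vertex outside $\Lambda^o$ is joined to infinity by a straight ray avoiding $\Lambda^o$, so $U\subset\Lambda^o$.

Consider an edge $yz$ with $y\in U$ and $z\notin U$. Then $y\in K$ and $z\notin S$. We cannot have $y\in A$, since that would put $z$ in $S$. Thus $y\in N(A)$ is odd, and $z$ is an even vertex outside $A$. So (10) applies to $U$, and
$$\text{no endpoint of an edge of $\partial U$ belongs to }I.\tag{11}$$

Define
$$I'=(I\setminus U)\ \cup\ \big((I\cap U)+e_1\big)\ \cup\ \{y\in\Gamma(U):\omega'(y)=1\}.$$
By (11), the second part lies in $U\setminus\Gamma(U)$. So the three parts are disjoint, lie in $\Lambda^o$, and are open in $\omega^U$. Moreover, $I'$ is independent:

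- The first two parts are each independent, and the third consists of odd vertices.
- By (11), the first part has no neighbour in $U$.
- Suppose that $y\in\Gamma(U)$ is adjacent to $z+e_1$ for some $z\in I\cap U$. Then $z$ is adjacent to $y-e_1\notin U$, contrary to (11).

Taking $f=\alpha_{\Lambda^o}$ in Lemma 7, we conclude that
$$X_U\ge\sum_{y\in\Gamma(U)}\omega'(y).$$
The set $U$ is determined by $\omega$, and $|\Gamma(U)|=n/(2d)$. Since $p\le1/2$, the right-hand side is at least $n/(4d)$ with conditional probability at least $1/2$, given $\omega$. Lemma 7 therefore yields, for every $n$,
$$\mathbb P_{p,p}(K\ne\varnothing,\ |\partial U|=n)\le2p^{cn^{1/4}}.$$
By (3), the event in (8) requires $n>r$. Summing over these $n$ gives (8), after decreasing $c$ and taking $p_2$ small.

For (9), suppose again that $K\ne\varnothing$. Then $K_e\subset A$ and $K_o=N(K_e)$. Remove $K_e$ from $I$ and add all open vertices of $K_o$. The result is independent, because every vertex of $A$ adjacent to $K_o$ lies in $K_e$. As $I$ is maximum, $K_o$ has at most $|K_e|$ open vertices.

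By (10), $K$ therefore contains at least $|\Gamma(K)|$ closed vertices. Also, $K$ contains an even vertex and all its neighbours, so it meets at least $2d-1$ lines parallel to $e_1$. Thus $|\Gamma(K)|\ge2d-1$, and
$$\mathbb P_{p,p}(x\in S)\le p^{cr^{1/4}}+\binom{(2r+1)^d}{2d-1}p^{2d-1}.$$
Choosing $r=r(d)$ with $cr^{1/4}\ge2d-1$ proves (9). ∎

## 5. Proof of Theorem 2

**Part (a).** Whether Eve wins from $x$ does not depend on $\omega(x)$. By (E), Fatou's lemma and (9), for $x$ of either parity,
$$(1-p)\,\mathbb P_{p,p}(\text{Eve wins from }x)\le\liminf_{n\to\infty}\mathbb P_{p,p}(x\in S_{\Lambda_n})\le Cp^{2d-1}.$$
Translation by $e_1$ exchanges the players, so the same bound holds for Odin. Hence $1-\theta(p)\le Cp^{2d-1}$. Choose $p_0\le p_2$ so that this bound is below $1$ for $p<p_0$.

For the lower bound, the first player wins from $0$ if $e_1$ is open and its $2d-1$ neighbours other than $0$ are closed.

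**Part (b).** By symmetry, assume $p<q$ and $p<p_0$. Choose $p'$ with $p<p'<\min(q,p_0)$. By Proposition 6, choose $q'\in(p',q)$ such that there are almost surely no draws under $\mathbb P_{p',q'}$.

Using one uniform random variable per site, couple
$$\omega_1\sim\mathbb P_{p',p'},\qquad\omega_2\sim\mathbb P_{p',q'},\qquad\omega_3\sim\mathbb P_{p,q}.$$
Each configuration is obtained from the previous one by opening odd vertices and closing even vertices.

Suppose that $\omega_3$ has a draw and $\omega_2$ has none. Let $\gamma$ be the infinite path given by Lemma 5 for $\omega_3$, and let $w$ be an even vertex of $\gamma$. Then $w$ is open in $\omega_3$, and hence in $\omega_1$.

Let $u$ be a neighbour of $w$ that is open in $\omega_1$, and hence in $\omega_3$. Since $w$ is not threatened in $\omega_3$, Odin does not win from $u$ in $\omega_3$. By monotonicity, he does not win from $u$ in $\omega_2$. As $\omega_2$ has no draws, Eve wins from $u$ in $\omega_2$, and therefore in $\omega_1$. By (E), $u\notin I_{\Lambda_n}(\omega_1)$ for all large $n$.

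So for all large $n$, the set $I_{\Lambda_n}(\omega_1)$ contains no neighbour of $w$, and by maximality it contains $w$. It follows that every finite segment of $\gamma$ lies in $S_{\Lambda_n}(\omega_1)$ for all large $n$.

The first vertex $x$ of $\gamma$ therefore has the following property in $\omega_1$: for every $r$,
$$K_{\Lambda_n}(x)\not\subset x+[-r,r]^d\quad\text{for all large }n.$$
By (8) and Fatou's lemma, each fixed $x$ has this property with probability zero. There are countably many $x$, so $\omega_3$ almost surely has no draw.

**Part (c).** This is Proposition 6 when $p>0$, and follows from (b) when $p=0$. ∎

## 6. The directed game

We use Toom's stability theorem [15, Theorems 5 and 6], in the form stated in [13, §1.2].

**Toom's theorem.** *Let $A_1,\dots,A_m\subset\mathbb Z^k$ be finite nonempty sets whose convex hulls have no common point. Set $\eta_0\equiv1$ and*
$$\eta_{t+1}(z)=\zeta_{t+1}(z)\,\max_{1\le i\le m}\ \min_{a\in A_i}\eta_t(z+a),$$
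*where the $\zeta_t(z)$ are independent, and equal $0$ with probability $\varepsilon$ and $1$ otherwise. Then*
$$\lim_{\varepsilon\to0}\lim_{t\to\infty}\mathbb P(\eta_t(0)=1)=1.$$

**Proof of Theorem 3.** We first cover the defects by independent marks. Put $e_0=0$ and $\delta=\rho^{1/(d+1)}$. Take independent Bernoulli$(\delta)$ variables $\beta(y,i)$ for $y\in\mathbb Z^d$ and $0\le i\le d$. Declare $y$ non-open if $\beta(y,i)=1$ for all $i$, and then decide independently which non-open sites are traps and which are targets. This produces a board with the required law.

*Mark* $x$ if $\beta(x+e_i,i)=1$ for some $0\le i\le d$. Distinct sites use distinct variables, so the marks are independent, with density $\varepsilon\le(d+1)\delta$. If $x$ is unmarked, then $x,x+e_1,\dots,x+e_d$ are all open.

From now on $i$ and $j$ range over $\{1,\dots,d\}$. Run the following bootstrap percolation from the marked sites: infect $x$ when, for every $i$, some site $x+e_i+e_j$ is infected. The set of sites never infected is $Z=\bigcap_tZ_t$, where $Z_0=\mathbb Z^d$ and
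$$Z_{t+1}=\{x\text{ unmarked}:\ \text{there is $i$ such that }x+e_i+e_j\in Z_t\text{ for all }j\}.$$
The sets $Z_t$ decrease, and there are finitely many choices of $i$. So each $x\in Z$ has an index $i$ such that $x+e_i+e_j\in Z$ for all $j$.

A player who is to move from $x\in Z$ can therefore avoid losing forever. She moves to the open site $x+e_i$, and every reply returns the token to a site of $Z$, which is open. If $0,e_1,\dots,e_d$ all lie in $Z$, both players can do this, and the origin is a draw. By translation invariance,
$$\mathbb P(0\text{ is not a draw})\le(d+1)\,\mathbb P(0\notin Z).$$

Let $\pi$ delete the last coordinate. It identifies each layer $\{x\in\mathbb Z^d:\sum_ix_i=h\}$ with $\mathbb Z^{d-1}$. Fix $t$. For $0\le s\le t$, let $\eta_s$ be the indicator of $Z_s$ on the layer $h=2(t-s)$. These indicators follow the recursion in Toom's theorem, with
$$A_i=\pi\big(\{e_i+e_j:1\le j\le d\}\big).$$
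In particular, $\mathbb P(0\in Z_t)=\mathbb P(\eta_t(0)=1)$.

The map $\pi$ is an affine bijection from the real hyperplane $\sum_iy_i=2$ onto $\mathbb R^{d-1}$. Every point of the convex hull of $\{e_i+e_j:1\le j\le d\}$ satisfies $y_i\ge1$. A point common to all $d$ hulls would thus satisfy $2=\sum_iy_i\ge d$, which is impossible for $d\ge3$.

Toom's theorem now gives $\mathbb P(0\in Z)\to1$ as $\rho\to0$. ∎

**Remaining questions.** For Trap with $d\ge3$, we do not know whether $\theta(p)$ is monotone, or whether Theorem 2(b) holds for all $p\ne q$.
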